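\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{{\cal F}}
\newcommand{\NN}{{\cal N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf{1}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\begin{document}

\title{Large time behaviour of semilinear parabolic equations with
measure data and possibly recurrent Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_tu-Lu=f(x,u)+g(x,u)\cdot\mu$, where
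$L$ is the generator of a regular Dirichlet form, or of a
semi-Dirichlet form with an excessive measure, $\mu$ is a smooth
measure and $f,g$ are nonincreasing in $u$. Klimsiak and Rozkosz proved
that $u$ converges quasi-everywhere to a stationary solution if the
sources have finite potentials and the linear semigroup drives the
initial datum to zero. We show that uniqueness of the stationary
solution is sufficient, and necessary, for it to attract a class of
initial data which cannot be enlarged. Recurrent operators are allowed.
For every integrable initial datum, convergence holds outside a set of
times of finite measure, and this set cannot be omitted. We give a
sharp error bound which takes the absorption into account. For
irreducible recurrent forms we also describe the divergence of $u$ when
no stationary solution exists.
\end{abstract}
{\bf Mathematics Subject Classification:} Primary: 35B40, 35K58;
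Secondary: 31C25, 60H30.
\smallskip\\
{\bf Keywords:} Semilinear equation, Recurrent Dirichlet form, Measure
data, Large time behaviour, Filling scheme, Backward stochastic
differential equation.

\section{Introduction}\label{sec1}

Consider a regular lower bounded semi-Dirichlet form $(B,V)$ on
$L^2(E;m)$, where $E$ is a locally compact separable metric space and
$m$ is a Radon measure of full support. Let $L$, $(P_t)$ and
$(R_\alpha)$ be its generator, semigroup and resolvent. We ask when the
solution of
\begin{equation}\label{eq1.1}
\partial_tu-Lu=f(x,u)+g(x,u)\cdot\mu\quad\mbox{in }(0,\infty)\times E,
\qquad u(0,\cdot)=\varphi,
\end{equation}
converges, as $t\to\infty$, to a solution of
\begin{equation}\label{eq1.2}
-Lv=f(x,v)+g(x,v)\cdot\mu\quad\mbox{in }E.
\end{equation}
Here $\mu$ is a positive smooth measure, and $f,g$ are continuous and
nonincreasing in the second variable, with no growth restriction. A
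term $\lambda u$ with $\lambda\ge0$ may be included in $L$.

Klimsiak and Rozkosz \cite[Theorem 5.1]{KR1} proved that
\begin{equation}\label{eq1.3}
\lim_{t\to\infty}u(t,x)=v(x)
\end{equation}
for quasi-every (q.e.) $x$, provided that q.e.
\begin{equation}\label{eq1.4}
W_0:=R_0\big(|f(\cdot,0)|+|g(\cdot,0)|\cdot\mu\big)<\infty,\qquad
\lim_{t\to\infty}P_t|\varphi|=0.
\end{equation}
They bounded the error by $3P_t(|\varphi|+W_0)$. In this result all the
decay comes from the linear part. If $L$ is recurrent, the first
condition in (\ref{eq1.4}) forces the sources to vanish. This happens
for the Neumann Laplacian in a bounded domain and for
$\Delta^{\alpha/2}$ on $\BR^d$ with $d\le\alpha\le2$.

We describe our results for a (non-symmetric) Dirichlet form. They hold
for semi-Dirichlet forms once $m$ is replaced by an equivalent
excessive measure. The main result (Theorem \ref{th5.1}) assumes
neither transience, irreducibility, compactness nor the existence of a
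heat kernel. It says that a solution $v$ of (\ref{eq1.2}) satisfies
(\ref{eq1.3}) for all $\varphi$ in a class $\NN$ {\em if and only if it
is the only solution of} (\ref{eq1.2}). The class $\NN$ depends only on
the form. It contains all functions with $P_t|\varphi|\to0$, all the
spaces $L^p(E;m)$ with $1<p<\infty$, all stationary solutions and, in
the recurrent case, all bounded functions. No further nonnegative
function can be added to it. For arbitrary $\varphi\in L^1(E;m)$,
uniqueness implies that for q.e. $x$ the limit (\ref{eq1.3}) holds
outside a set of times of finite Lebesgue measure. The error estimate
is
\begin{equation}\label{eq1.5}
u(t,x)-v(x)\le\eps+\sup_\tau E_x\big((\varphi-v)^+(X_t)
\fch_{\{\tau>t\}}-K^\eps_{\tau\wedge t}\big),\quad\eps\ge0,
\end{equation}
with a symmetric bound from below. Here $X$ is the Hunt process of the
form, $\tau$ runs over stopping times, and $K^\eps$ is the additive
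functional measuring the extra absorption at the level $v+\eps$. For
$\eps=0$ this gives $|u-v|\le P_t|\varphi-v|$. For $\eps>0$ the bound
is attained up to $\eps$, and it yields decay when the linear semigroup
yields none.

Our second result (Theorem \ref{th5.3}) concerns irreducible recurrent
forms with $f(\cdot,0)\in L^1(m)$ and $g(\cdot,0)\in L^1(\mu)$. It does
not assume that (\ref{eq1.2}) is solvable. Put
$\gamma_\pm=\int f(\cdot,\pm\infty)\,dm+\int g(\cdot,\pm\infty)\,d\mu$.
If $f$ is strictly decreasing on a set of positive measure $m$, or $g$
on a set of positive measure $\mu$, then for $\varphi\in\NN$ and q.e.
$x$,
\begin{equation}\label{eq1.6}
\lim_{t\to\infty}u(t,x)=
\begin{cases}
+\infty&\mbox{if }\gamma_+\ge0,\\
v(x)&\mbox{if }\gamma_+<0<\gamma_-,\\
-\infty&\mbox{if }\gamma_-\le0.
\end{cases}
\end{equation}
In the divergent cases we also prove a ratio limit theorem for $u$.

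One might hope for two stronger statements: that existence of $v$
already implies convergence, and that no times need be excluded for
$\varphi\in L^1(E;m)$. Section \ref{sec6} shows that both are false in
general, although both hold for the Neumann problem.

The closest later work we know is \cite{KR2}, where the estimate of
\cite{KR1} is obtained with constant $1$ and extended to obstacle
problems for right processes. It still assumes transience and
conditions of the type (\ref{eq1.4}). That a unique equilibrium attracts
the orbits lying between a subsolution and a supersolution is a
familiar principle; see \cite[Corollary 5.4]{AD}. Our initial data need
not lie in such an interval, and the convergence is quasi-everywhere.
Particular recurrent problems have been studied by other methods: see
\cite{BBC} for the stationary equation in $L^1(\BR^d)$, \cite{GM} for
power absorption with a point source, and \cite{HM} for Neumann
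problems with a nonlinearity depending on the gradient. The middle
condition in (\ref{eq1.6}) is that of Landesman and Lazer \cite{LL}.

As in \cite{KR1}, we represent $u$ by a backward stochastic
differential equation (BSDE). The main work is to show that the
supremum in (\ref{eq1.5}) tends to zero, although $P_t|\varphi-v|$ may
tend to infinity. For this we use a variant of the filling scheme of
Chacon and Ornstein \cite{CO} and Rost \cite{Ro}. The related linear
result is the quasi-sure ratio ergodic theorem of Fitzsimmons \cite{F}.

\section{Preliminaries}\label{sec2}

\subsection{Markov processes and additive functionals}

For the standard facts recalled here see \cite{BG,FOT,MR,O}. Let
$(X,(\FF_t),P_x)$ be the Hunt process of $(B,V)$, with cemetery
$\partial$. Functions are universally measurable and vanish at
$\partial$, and ``a.e.'' refers to $m$. A nearly Borel set $G$ is {\em
absorbing} if the process started in $G$ never leaves
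$G\cup\{\partial\}$. A nearly Borel set is exceptional if and only if it
is not hit under $P_m$. Thus a null set is exceptional if it is finely
open or if its complement is absorbing. Every exceptional set lies in a
Borel exceptional set with absorbing complement. We delete countably
many such sets from $E$ without comment.

A {\em functional} is a positive continuous additive functional, finite
at all finite times. We write $(\phi\cdot H)_t=\int_0^t\phi(X_s)\,dH_s$
and
\[
U^JH(x)=E_x\int_0^\infty e^{-J_t}\,dH_t,\qquad
P^J_t\phi(x)=E_x\big(e^{-J_t}\phi(X_t)\big).
\]
A function $\phi$ written in place of a functional stands for
$\int_0^\cdot\phi(X_s)\,ds$. For instance, $U^\alpha\phi=R_\alpha\phi$.
A {\em weight} is a bounded, strictly positive Borel function on $E$.

If $W$ is $(P^J_t)$-excessive, then $W$ is nearly Borel, $W(X)$ is
right-continuous, and the sets $\{W<\infty\}$ and $\{W=0\}$ are
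absorbing. This applies to $W=U^JH$.

\begin{lemma}\label{lem2.1}
Let $J,K,H$ be functionals and $W=U^JH$.
\begin{enumerate}
\item[\rm(i)] If $W(x)<\infty$, then under $P_x$ the process
$e^{-J}W(X)$ is of class {\rm(D)} and tends to $0$, and
$W(X)+H-W\cdot J$ is a c\`adl\`ag local martingale.
\item[\rm(ii)]
$W=U^{J+K}(H+W\cdot K)=U^{J+K}H+U^J\big((U^{J+K}H)\cdot K\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use
$e^{-J_t}W(X_t)=E_x(\int_t^\infty e^{-J_s}\,dH_s\,|\,\FF_t)$ and
integrate by parts. For (ii), integrate the identities
\[
1-e^{-K_t}=\int_0^te^{-K_s}\,dK_s=\int_0^te^{-(K_t-K_s)}\,dK_s
\]
against $e^{-J_t}dH_t$ and apply the strong Markov property.
\end{proof}

\subsection{Excessive measures}

Throughout the paper we assume:
\begin{enumerate}
\item[(H)] There is a $\sigma$-finite measure $\xi$, equivalent to $m$,
with $\xi P_t\le\xi$ for all $t>0$.
\end{enumerate}
For a Dirichlet form we take $\xi=m$. Every transient semi-Dirichlet
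form also satisfies (H); see Remark \ref{rem3.2}. We write $L^1$ for
$L^1(E;\xi)$ and fix a weight $\kappa_0$ with $\xi(\kappa_0)=1$. The
{\em mass} of $H$ is
\[
\|H\|=\lim_{t\downarrow0}t^{-1}E_\xi H_t=\sup_{t>0}t^{-1}E_\xi H_t.
\]
By \cite{Re}, $\phi\mapsto\|\phi\cdot H\|$, $0\le\phi\le\infty$, is
integration against a $\sigma$-finite measure, the Revuz measure of
$H$. It charges no exceptional set, and the mass of
$\int_0^\cdot\phi(X_s)\,ds$ is $\xi(\phi)$. A functional of zero mass
vanishes $P_x$-a.s. for q.e. $x$.

We use two theorems of Hopf on a positive contraction $Q$ of $L^1$ (see
\cite[Chapters 1 and 3]{Kr}). By the maximal lemma, if $\phi\in L^1$ and
$\sup_n\sum_{i<n}Q^i\phi>0$ a.e., then $\xi(\phi)\ge0$. By the
decomposition theorem, there is a partition $E=C\cup D$ such that for
$0\le\phi\in L^1$ the sum $\sum_{i\ge0}Q^i\phi$ is finite a.e. on $D$
and belongs to $\{0,\infty\}$ a.e. on $C$. We apply the latter to
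$Q=R_1$. The sum is then $\phi+R_0\phi$, and we may take for $D$ the
absorbing set $\{R_0\kappa_0<\infty\}$. The form is {\em transient} if
$m(C)=0$ and {\em recurrent} if $m(D)=0$.

\begin{lemma}\label{lem2.2}
Let $\|H\|<\infty$, let $J$ be a functional and $\kappa$ a weight.
\begin{enumerate}
\item[\rm(i)] If $H'=\phi\cdot J$ with $0\le\phi\le\infty$ and
$U^\kappa H'\le U^\kappa H<\infty$ a.e., then $\|H'\|\le\|H\|$.
\item[\rm(ii)] $\|(U^JH)\cdot J\|\le\|H\|$. In particular,
$\kappa U^\kappa H\in L^1$ and $U^\kappa H<\infty$ q.e., and for q.e.
$x$ we have $E_xH_t<\infty$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Q=P^\kappa_t$ and
$h(x)=E_x\int_0^t\exp(-\int_0^s\kappa(X_r)\,dr)\,dH_s$, and define $h'$
likewise. Then $h\in L^1$, $\sum Q^ih=U^\kappa H$ and
$\sum Q^ih'=U^\kappa H'$. So the maximal lemma applies to
$h+\kappa_0/n-h'\wedge(n\kappa_0)$. Letting $n\to\infty$ gives
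$\xi(h')\le\xi(h)$, whence $e^{-t\sup\kappa}E_\xi H'_t\le E_\xi H_t$.
Divide by $t$ and let $t\downarrow0$.

(ii) For $\alpha>0$ we have $\xi(U^\alpha H)\le\|H\|/\alpha$, and
$U^\alpha((U^{\alpha+J}H)\cdot J)\le U^\alpha H$ by Lemma
\ref{lem2.1}(ii). Apply (i) and let $\alpha\downarrow0$.
\end{proof}

\begin{lemma}\label{lem2.3}
\begin{enumerate}
\item[\rm(i)] If $\|H\|<\infty$, then $U^0H<\infty$ a.e. on $D$.
\item[\rm(ii)] If $G$ is absorbing, then
$P_x(X_t\in E\setminus G\mbox{ for all }t)=1$ for a.e.
$x\in C\setminus G$.
\item[\rm(iii)] $U^{\kappa_0}\kappa_0=1$ a.e. on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $U^0H=U^1H+R_0U^1H$ and $U^1H\in L^1$.

(ii) Let $N=E\setminus G$ and $b=\fch_N-R_1\fch_N$. Then $b\ge0$ and
$\sum_{i\ge0}R_1^ib\le1$. The decomposition theorem, applied to
$b\kappa_0$, gives $b=0$ a.e. on $C$. Thus from a.e. point of $C\cap N$
the process spends no time in $G\cup\{\partial\}$. As it cannot leave
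this set, it never enters it.

(iii) Let
$b(x)=1-U^{\kappa_0}\kappa_0(x)=E_x\exp(-\int_0^\infty\kappa_0(X_t)\,dt)$.
The Markov property gives $R_0(\kappa_0b)\le1$, so $b=0$ a.e. on $C$.
\end{proof}

\begin{definition}
A functional $K$ is {\em effective} if $E_xK_\infty>0$ for a.e.
$x\in C$.
\end{definition}

If $K$ is effective, so is $\theta\cdot K$ for every weight $\theta$.
For a transient form every functional, including $0$, is effective.

\begin{lemma}\label{lem2.4}
Let $K$ be effective and $G$ absorbing. If $m(D\setminus G)=0$ and
$\|\fch_{E\setminus G}\cdot K\|=0$, then $E\setminus G$ is exceptional.
\end{lemma}
\begin{proof}
By Lemma \ref{lem2.3}(ii),
$E_xK_\infty=E_x(\fch_{E\setminus G}\cdot K)_\infty=0$ for a.e.
$x\in C\setminus G$. Hence $m(C\setminus G)=0$.
\end{proof}

\section{Elliptic and parabolic PDEs and BSDEs}\label{sec3}

Let $A^\mu$ be the additive functional of the positive smooth measure
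$\mu$. Our standing assumptions on the data are:
\begin{enumerate}
\item[(A1)] $f,g:E\times\BR\to\BR$ are Borel, and continuous and
nonincreasing in the second variable.
\item[(A2)] $\int_0^t|f(X_s,y)|\,ds+\int_0^t|g(X_s,y)|\,dA^\mu_s<\infty$
$P_x$-a.s., for q.e. $x$ and all $t>0$, $y\in\BR$.
\end{enumerate}
It is convenient to merge the two nonlinear terms. Let $\sigma=m+\mu$,
choose a weight $\theta$ such that $A=\theta\cdot A^\sigma$ has finite
mass, and put
\[
F=\frac1\theta\Big(f\frac{dm}{d\sigma}+g\frac{d\mu}{d\sigma}\Big),
\qquad F_v(x)=F(x,v(x)).
\]
Then $f\,dt+g\,dA^\mu=F\,dA$. In particular $F_c=F(\cdot,c)$ for a
constant $c$. Let $\pi$ be the Revuz measure of $A$. If $\xi=m$, then
$F\cdot\pi=f\cdot m+g\cdot\mu$.

For a recurrent form $R_0$ cannot be used to define solutions of
(\ref{eq1.2}). We add $\kappa v$ to both sides of the equation and use
the definition of \cite{KR1} for the transient operator $L-\kappa$.

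\begin{definition}
A function $v$ is a {\em solution of} (\ref{eq1.2}) if $F_v\in L^1(\pi)$
and $v=U^\kappa(\kappa v+F_v\cdot A)$ q.e. for some weight $\kappa$ with
$\kappa v\in L^1$. Solutions equal q.e. are identified.
\end{definition}

Let $\PP$ be the set of functions $v$ such that $|v|\le U^\kappa H$ q.e.
for some weight $\kappa$ and some $H$ of finite mass. It is a vector
space, because $U^\kappa H$ increases when $\kappa$ decreases. Moreover,
\begin{equation}\label{eq3.1}
\|H\|<\infty,\quad W=U^JH<\infty\mbox{ q.e.}\quad\Longrightarrow\quad
W\in\PP.
\end{equation}
Indeed, choose a weight with $\kappa W\in L^1$; then
$W\le U^\kappa(H+\kappa W)$ by Lemma \ref{lem2.1}(ii).

\begin{lemma}\label{lem3.1}
Let $H$ be a difference of two functionals of finite mass. The
following are equivalent:
\begin{enumerate}
\item[\rm(a)] $v=U^\kappa(\kappa v+H)$ q.e. for some weight $\kappa$ with
$\kappa v\in L^1$;
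\item[\rm(b)] $v\in\PP$, and $v(X)+H$ is a c\`adl\`ag local martingale
under $P_x$ for q.e. $x$.
\end{enumerate}
In this case $v(X)+H$ is a martingale, and the formula in {\rm(a)} holds
for every weight, with absolutely convergent integrals.
\end{lemma}
\begin{proof}
Lemma \ref{lem2.1}(i) shows that (a) implies (b). Assume (b), with
$|v|\le W=U^{\kappa'}H'$, and let $\kappa$ be any weight. We may suppose
that $\kappa'\le\kappa$. Then $W=U^\kappa(H'+(\kappa-\kappa')W)$ and
$\kappa'W\in L^1$, so $U^\kappa(\kappa W)<\infty$ q.e. By Lemma
\ref{lem2.1}(i), the process $\exp(-\int_0^t\kappa(X_s)\,ds)v(X_t)$ is
of class (D) and tends to $0$. Integration by parts and localization
now give $v=U^\kappa(\kappa v+H)$. The choice $\kappa=\kappa'$ gives
(a). Since $\kappa$ is bounded, $v(X)+H$ is of class (D) on bounded
intervals, so it is a martingale.
\end{proof}

\begin{remark}\label{rem3.2}
Suppose that $R_0\kappa<\infty$ a.e. for some weight $\kappa$, and that
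the hypotheses of \cite[Theorem 4.3]{KR1} hold. Put
$\xi=(\phi\cdot m)R_0$, where $\phi>0$ and
$\int\phi\,(R_0\kappa+W_0)\,dm<\infty$. Then (H) holds, $m(C)=0$ and
$\|H\|\le\int\phi\,U^0H\,dm$. The solution constructed in \cite{KR1}
satisfies $v=U^0(F_v\cdot A)$ and $U^0(|F_v|\cdot A)\le2W_0$. By
(\ref{eq3.1}) and Lemma \ref{lem3.1} it is a solution in our sense. By
Theorem \ref{th5.1} below it is the only one.
\end{remark}

\begin{definition}
Let $P_t|\varphi|(x)<\infty$. The {\em solution of} (\ref{eq1.1}) at
$(t,x)$ is $u(t,x)=Y_0$, where $Y$ is a c\`adl\`ag process of class (D)
and $M$ is a martingale such that $P_x$-a.s.
\begin{equation}\label{eq3.2}
Y_s=\varphi(X_t)+\int_s^tF(X_r,Y_r)\,dA_r-(M_t-M_s),\quad s\in[0,t].
\end{equation}
\end{definition}

Under the hypotheses of \cite{KR1} this is the solution studied there
(see \cite[Theorem 3.2]{KR1}). For existence we use
\cite[Theorem 2.2]{KR2}. It concerns a BSDE up to a stopping time, with
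an integrable terminal value and a generator which is continuous and
nonincreasing in $y$ and pathwise integrable for each $y$. If the
generator is integrable along some difference of supermartingales of
class (D), then there is a unique solution of class (D), and the
generator is integrable along it. After the time change by $s+A_s$ this
applies to (\ref{eq3.2}) if $F_0\in L^1(\pi)$ or if (\ref{eq1.2}) has a
solution $v$; in the latter case use the process $v(X)$. In both cases
$u(t,x)$ is defined for all $x$ outside one exceptional set and all $t$
with $P_t|\varphi|(x)<\infty$.

For a function $v$ with $v(X)$ c\`adl\`ag and for $\eps\in\BR$, define
\begin{equation}\label{eq3.3}
K^\eps=|F_{v+\eps}-F_v|\cdot A.
\end{equation}
This is a functional, by (A1) and (A2).

\begin{lemma}\label{lem3.3}
Let $u(t,x)$ be defined. Suppose that $v(X)+F_v\cdot A+S$ is a
c\`adl\`ag $P_x$-martingale on $[0,t]$, where $F_v\cdot A$ and $S$ are
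continuous processes of integrable variation starting from $0$. Then
for every $\eps\ge0$ there is a stopping time $\tau$ such that
\[
u(t,x)-v(x)\le\eps+E_x\big((\varphi-v)^+(X_t)\fch_{\{\tau>t\}}
-K^\eps_{\tau\wedge t}-S_{\tau\wedge t}\big).
\]
\end{lemma}
\begin{proof}
Put $Z=Y-v(X)-\eps$ and $\tau=\inf\{s\le t:Z_s\le0\}$, with
$\inf\emptyset=\infty$. By optional stopping,
\[
Z_0=E_x\Big(Z_{\tau\wedge t}+\int_0^{\tau\wedge t}
\big(F(X_s,Y_s)-F_v(X_s)\big)\,dA_s-S_{\tau\wedge t}\Big).
\]
We have $Z_\tau\le0$ on $\{\tau\le t\}$, and
$F(X_s,Y_s)\le F_{v+\eps}(X_s)$ for $s<\tau$.
\end{proof}

Replacing $u,v,F(x,y)$ by $-u,-v,-F(x,-y)$ turns upper bounds into
lower bounds. We refer to this as symmetry.

\section{Convergence of stopping problems}\label{sec4}

For a functional $K$ and $\psi\ge0$ put
\[
\Gamma^K_t\psi(x)=\sup_\tau E_x\big(\psi(X_t)\fch_{\{\tau>t\}}
-K_{\tau\wedge t}\big)
\]
if $P_t\psi(x)<\infty$, and $\Gamma^K_t\psi(x)=\infty$ otherwise. This
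quantity increases with $\psi$ and decreases with $K$. From the
definition and the Markov property,
\begin{equation}\label{eq4.1}
\begin{gathered}
0\le\Gamma^K_t\psi\le\Gamma^0_t\psi=P_t\psi,\qquad
\Gamma^K_{t+s}\psi\le\Gamma^K_tP_s\psi,\\
\Gamma^{K+K'}_t(\psi+\psi')\le\Gamma^K_t\psi+\Gamma^{K'}_t\psi'.
\end{gathered}
\end{equation}

\begin{definition}
$\NN$ is the set of functions $\varphi$ such that, for every effective
$K$, $\Gamma^K_t|\varphi|\to0$ q.e. as $t\to\infty$.
\end{definition}

By (\ref{eq4.1}), $\NN$ is a vector space. For a transient form,
$\varphi\in\NN$ means exactly that $P_t|\varphi|\to0$ q.e. We now show
that $\NN$ is large for every form. Put $\beta(y)=y/(1+y)$ and
$\beta(\infty)=1$. The next lemma is our version of the filling scheme.

\begin{lemma}\label{lem4.1}
Let $K$ be a functional. To each functional $H$ of finite mass one can
assign a function $\Psi:E\to[0,\infty]$, increasing with $H$, such that
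\begin{equation}\label{eq4.2}
\Psi=U^JH\quad\mbox{with }J=(1+\Psi)^{-1}\cdot K,\qquad
\|\beta(\Psi)\cdot K\|\le\|H\|.
\end{equation}
If $\Psi(x)<\infty$, then $\Psi(X)+H-\beta(\Psi)\cdot K$ is a local
$P_x$-martingale, and for bounded stopping times $\tau$,
\begin{equation}\label{eq4.3}
E_x\big(\Psi(X_\tau)+H_\tau\big)\le\Psi(x)+E_xK_\tau.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Psi^0=0$, $J^i=(1+\Psi^i)^{-1}\cdot K$ and
$\Psi^{i+1}=U^{J^i}H$. By induction, $\Psi^i$ increases with $i$ and
with $H$. Its limit satisfies $\Psi=U^JH$ by monotone convergence.
Lemma \ref{lem2.2}(ii) gives $\|\Psi^{i+1}\cdot J^i\|\le\|H\|$. Hence,
by induction, each $\Psi^i$ is finite almost everywhere for the Revuz
measure of $K$, and $\|\beta(\Psi^i)\cdot K\|\le\|H\|$. Letting
$i\to\infty$ proves (\ref{eq4.2}). The rest follows from Lemma
\ref{lem2.1}(i), localization and Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop4.2}
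$\PP\subset\NN$.
\end{proposition}
\begin{proof}
Let $\psi=U^\kappa H'$ with $\|H'\|<\infty$, and let $K$ be effective.
It suffices to prove that $\Gamma^{2K}_t\psi\to0$ q.e. Multiplying $K$
by a small weight, we may assume that $\|(1+\psi)\cdot K\|<\infty$. Then
$H=H'+\psi\cdot K$ has finite mass, and
\[
\psi=U^{\kappa+K}H\le U^KH=:W.
\]
We have $W\le U^0H<\infty$ a.e. on $D$, and $\|W\cdot K\|<\infty$. By
Lemma \ref{lem2.4}, $W<\infty$ q.e. Therefore
$H^n=\fch_{\{W>n\}}\cdot H$ satisfies $\|H^n\|\to0$.

Let $\Psi_n$ and $J_n$ be associated with $H^n$ by Lemma \ref{lem4.1}.
We claim that $\Psi_n\downarrow0$ q.e. The set
$G=\bigcup_n\{\Psi_n<\infty\}$ is absorbing and contains
$\{U^0H<\infty\}$. By (\ref{eq4.2}),
$\|\fch_{E\setminus G}\cdot K\|\le\|H^n\|$ for all $n$. So
$E\setminus G$ is exceptional, again by Lemma \ref{lem2.4}. If
$\Psi_N(x)+W(x)<\infty$ and $n\ge N$, then
\[
\Psi_n(x)\le U^{J_N}\big(\fch_{\{W>n\}}\cdot H^N\big)(x),
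\]
which tends to $0$ by dominated convergence. This proves the claim.

The strong Markov property at the entry time of $\{W\le n\}$ gives
$U^K(\fch_{\{W\le n\}}\cdot H)\le n$. Also $U^KH^n\le\Psi_n$. Thus
$W\le\Psi_n+W\wedge n$. By (\ref{eq4.3}), $\Gamma^K_t\Psi_n\le\Psi_n$
q.e. It follows that for q.e. $x$ and all $t$,
\[
\Gamma^{2K}_t\psi(x)\le\Psi_n(x)+E_x\big(W(X_t)\wedge n-K_t\big)^+.
\]
The last integrand is bounded by $n$. It tends to $0$ on
$\{K_\infty=\infty\}$. It also does so on $\{K_\infty<\infty\}$, because
$e^{-K_t}W(X_t)\to0$. Let $t\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor4.3}
Each of the following conditions implies that $\varphi\in\NN$:
\begin{enumerate}
\item[\rm(a)] $P_t|\varphi|\to0$ q.e., or $P_s|\varphi|\in\PP$ for some
$s\ge0$;
\item[\rm(b)] the form is recurrent and $P_s|\varphi|$ is bounded for
some $s\ge0$;
\item[\rm(c)] $(B,V)$ is a Dirichlet form and $\varphi\in L^p(E;m)$ with
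$1<p<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (a) follows from (\ref{eq4.1}) and Proposition \ref{prop4.2}. In
case (b), the finely open set $\{U^{\kappa_0}\kappa_0<1\}$ is null by
Lemma \ref{lem2.3}(iii), hence exceptional. So $1\in\PP$.

In case (c) the semigroup is analytic on $L^2$ and contractive on $L^1$
and $L^\infty$. By interpolation it is analytic on $L^p$ (see
\cite[Chapter 3]{Ou}). Thus $P_1|\varphi|=R_1\phi$ a.e. for some
$\phi\in L^p$. Since $P_1\fch_N=0$ q.e. for a null set $N$, for every
$\delta>0$ we have
\[
P_2|\varphi|\le\delta+eR_1\big(|\phi|\fch_{\{|\phi|>\delta\}}\big)
\quad\mbox{q.e.}
\]
The last term is in $\PP$, so
$\limsup_t\Gamma^K_t|\varphi|\le\delta$ q.e. for effective $K$.
\end{proof}

In general $L^1\not\subset\NN$ (Example \ref{ex6.4}), but the following
substitute holds.

\begin{proposition}\label{prop4.4}
Let $\varphi\in L^1+\NN$ and let ${\cal K}$ be a countable family of
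effective functionals. For q.e. $x$ there is a set
$\Lambda_x\subset(0,\infty)$ of finite Lebesgue measure such that
$\Gamma^K_t|\varphi|(x)\to0$ for all $K\in{\cal K}$ as $t\to\infty$,
$t\notin\Lambda_x$. Moreover, every sequence $t_n\to\infty$ has a
subsequence along which these limits hold a.e.
\end{proposition}
\begin{proof}
Let $0\le\psi\in L^1$ and let $K$ be effective. We work on the absorbing
set $\{R_1\psi<\infty\}$, whose complement is exceptional. On it,
$P_t\psi(x)<\infty$ for a.e. $t$. Monotone iteration from $0$, as in
Lemma \ref{lem4.1}, gives a jointly measurable function $z$ with
\[
z(t,x)=E_x\big(e^{-J_t}\psi(X_t)\big),\qquad
J_s=\int_0^s\frac{dK_r}{1+z(t-r,X_r)},\quad s\le t.
\]
By the strong Markov property, for stopping times $\tau\le t$,
\begin{equation}\label{eq4.4}
z(t-\tau,X_\tau)=E_x\big(e^{-(J_t-J_\tau)}\psi(X_t)\,|\,\FF_\tau\big).
\end{equation}
Since $e^{-(J_t-J_\tau)}=e^{-J_t}+\int_0^\tau e^{-(J_t-J_s)}\,dJ_s$, we
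obtain, whenever $P_t\psi(x)<\infty$,
\begin{equation}\label{eq4.5}
E_xz(t-\tau,X_\tau)=z(t,x)+E_x\int_0^\tau\beta(z(t-s,X_s))\,dK_s.
\end{equation}
As $z(0,\cdot)=\psi$ and $\beta\le1$, this gives
$\Gamma^K_t\psi(x)\le z(t,x)$ for such $t$.

We claim that $T(x)=\int_0^\infty\beta(z(t,x))\,dt$ is finite q.e. Put
$T_\alpha=\int_0^\infty e^{-\alpha t}\beta(z(t,\cdot))\,dt$. The Laplace
transform of (\ref{eq4.5}) with $\tau=t$ yields
$U^\alpha(T_\alpha\cdot K)\le R_\alpha\psi$. Lemma \ref{lem2.2}(i) and
monotone convergence give $\|T\cdot K\|\le\xi(\psi)$. Also
$T\le R_0\psi<\infty$ a.e. on $D$. By Lemma \ref{lem2.4}, it remains to
check that $\{T<\infty\}$ is absorbing. From (\ref{eq4.4}),
$z(t,x)\ge E_x(e^{-K_s}z(t-s,X_s))$. Since $\beta$ is concave and
increasing and $\beta(0)=0$,
\begin{equation}\label{eq4.6}
\beta(z(t,x))\ge E_x\big(e^{-K_s}\beta(z(t-s,X_s))\big),\quad s\le t.
\end{equation}
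Hence $P^K_sT\le T$. If $P_t\psi(x)<\infty$, then (\ref{eq4.4}) and
backward martingale convergence show that $z(t-s,X_s)\to z(t,x)$ in
probability as $s\downarrow0$. By Fatou's lemma, $P^K_sT\to T$. Thus $T$
is $(P^K_s)$-excessive, and the claim follows.

Consequently, for q.e. $x$ each set $\{t:z(t,x)>1/n\}$ has finite
measure. Next, (\ref{eq4.6}) gives
\[
U^K\big(\beta(z(t,\cdot))\big)\le\int_t^\infty\beta(z(r,\cdot))\,dr.
\]
Integrate this against a measure $\eta$ equivalent to $m$ with
$\eta(T)<\infty$. Since $m\ll\eta U^K$, we see that $z(t,\cdot)\to0$
locally in measure.

By (\ref{eq4.1}), it suffices to apply these facts to the modulus $\psi$
of the $L^1$ part of $\varphi$ and to $K/2$, $K\in{\cal K}$. For q.e. $x$
we get countably many sets of times of finite measure. Remove a bounded
interval from the $i$th set so that the rest has measure at most
$2^{-i}$. Let $\Lambda_x$ be the union of these remainders and of
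$\{t:P_t\psi(x)=\infty\}$. This proves the first assertion. The second
follows by a diagonal argument.
\end{proof}

\section{Large time asymptotics}\label{sec5}

The following theorem needs no integrability of $f(\cdot,0)$ or
$g(\cdot,0)$ beyond (A2).

\begin{theorem}\label{th5.1}
Assume {\rm(H), (A1), (A2)}. Let $v$ be a solution of
{\rm(\ref{eq1.2})}, let $u$ be the solution of {\rm(\ref{eq1.1})}, and
let $K^\eps$ be given by {\rm(\ref{eq3.3})}.
\begin{enumerate}
\item[\rm(i)] For q.e. $x$, all $\eps\ge0$ and all $t$ with
$P_t|\varphi|(x)<\infty$,
\begin{equation}\label{eq5.1}
-\eps-\Gamma^{K^{-\eps}}_t(\varphi-v)^-(x)\le u(t,x)-v(x)\le
\eps+\Gamma^{K^\eps}_t(\varphi-v)^+(x).
\end{equation}
\item[\rm(ii)] The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $v$ is the only solution of {\rm(\ref{eq1.2})};
\item[\rm(b)] $K^\eps$ is effective for every $\eps\ne0$;
\item[\rm(c)] for every $\varphi\in\NN$, $\lim_{t\to\infty}u(t,x)=v(x)$
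for q.e. $x$.
\end{enumerate}
\item[\rm(iii)] Let these conditions hold and let $\varphi\in L^1+\NN$.
For q.e. $x$ there is a set $\Lambda_x$ of finite Lebesgue measure such
that $u(t,x)\to v(x)$ as $t\to\infty$, $t\notin\Lambda_x$. Moreover,
$u(t,\cdot)\to v$ locally in measure, that is, every sequence
$t_n\to\infty$ has a subsequence along which the convergence holds a.e.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lem3.1}, Lemma \ref{lem3.3} with $S=0$,
and symmetry. By Lemma \ref{lem3.1} and Proposition \ref{prop4.2}, every
solution of (\ref{eq1.2}) belongs to $\NN$. Hence (b) implies (c), by
(\ref{eq5.1}) with $\eps=1/n$. In the same way, (b) and Proposition
\ref{prop4.4} give (iii). If $v'$ solves (\ref{eq1.2}) and
$\varphi=v'$, then $Y=v'(X)$ solves (\ref{eq3.2}), so $u(t,\cdot)=v'$.
Thus (c) implies (a).

To show that (a) implies (b), suppose that $K^\eps$ is not effective for
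some $\eps\ne0$. The set $G=\{U^0K^\eps=0\}$ is absorbing, and
$N=C\cap G$ has positive measure. Apply Lemma \ref{lem2.3}(ii) to $D$
and to $G$. It shows that from a.e. point of $N$ the process stays in
$N$ forever, and from a.e. point outside $N$ it never enters $N$. By
Lemma \ref{lem2.3}(iii), the function $h=U^{\kappa_0}(\kappa_0\fch_N)$
equals $\fch_N$ a.e. Therefore $h=U^{\kappa_0}(\kappa_0h)$ q.e. By Lemma
\ref{lem3.1}, $h\in\PP$ and $h(X)$ is a martingale. Since $0\le h\le1$,
\[
|F_{v+\eps h}-F_v|\cdot A\le\fch_{\{h>0\}}\cdot K^\eps.
\]
The right-hand side vanishes $P_x$-a.s. if $x\in N$, and also if
$h(x)=0$, because $\{h=0\}$ is absorbing. So it has zero mass, and
$F_{v+\eps h}=F_v$ $\pi$-a.e. By Lemma \ref{lem3.1}, $v+\eps h$ is a
second solution of (\ref{eq1.2}).
\end{proof}

\begin{remark}
(i) Lemma \ref{lem3.3} with $\eps=0$ and $S=0$ does not use (H). It gives
$|u-v|\le P_t|\varphi-v|$. Under (\ref{eq1.4}) we have $|v|\le W_0$, so
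this recovers \cite[Theorem 5.1]{KR1} with the constant $1$ of
\cite{KR2}.

(ii) The estimate (\ref{eq5.1}) and the class $\NN$ are both sharp, for
every form. Let $K=A^\mu$ be any effective functional, $f=0$ and
$g(y)=-((-1)\vee(y/\eps)\wedge1)$ with $\eps>0$. Then $v=0$ satisfies
(b), and $K^\eps=K$. If $\varphi\ge0$, then $Y\ge0$ in (\ref{eq3.2}),
and $Y_0\ge E_x(Y_{\tau\wedge t}-K_{\tau\wedge t})$ for all $\tau$.
Hence
\[
\Gamma^K_t\varphi\le u(t,\cdot)\le\eps+\Gamma^K_t\varphi.
\]
In particular, $\varphi\ge0$ belongs to $\NN$ if and only if
(\ref{eq1.3}) holds for all equations with a unique stationary
solution.
\end{remark}

We now turn to the case where (\ref{eq1.2}) has many solutions or none.
The form is {\em irreducible} if every absorbing set is null or has null
complement. If $F_0\in L^1(\pi)$, put
\[
\gamma_\pm=\int_EF(x,\pm\infty)\,\pi(dx),\qquad
a_t(x)=\int_0^tP_s\kappa_0(x)\,ds.
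\]
Then $-\infty\le\gamma_+\le\gamma_-\le\infty$. The equalities
$\gamma_+=\gamma_-=0$ hold only if $F$ does not depend on $y$
($\pi$-a.e.) and has integral zero. In that case (\ref{eq1.2}) is the
linear Poisson equation.

\begin{theorem}\label{th5.3}
Assume {\rm(H), (A1), (A2)}. Let the form be irreducible and recurrent,
$F_0\in L^1(\pi)$ and $\varphi\in\NN$.
\begin{enumerate}
\item[\rm(i)] Let $v$ solve {\rm(\ref{eq1.2})}, and let $I$ be the closed
interval $\{c\in\BR:F_{v+c}=F_v\ \pi\mbox{-a.e.}\}$. Then
$\int F_v\,d\pi=0$, each $v+c$ with $c\in I$ solves
{\rm(\ref{eq1.2})}, and q.e.
\[
v+\inf I\le\liminf_{t\to\infty}u(t,\cdot)\le
\limsup_{t\to\infty}u(t,\cdot)\le v+\sup I.
\]
\item[\rm(ii)] Suppose that {\rm(\ref{eq1.2})} has no solution and that
$(\gamma_+,\gamma_-)\ne(0,0)$. Then either $\gamma_+\ge0$ and
\[
u(t,x)\to+\infty,\qquad u(t,x)/a_t(x)\to\gamma_+\quad\mbox{q.e.},
\]
or $\gamma_-\le0$ and the same holds with $-\infty$ and $\gamma_-$.
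\end{enumerate}
For $\varphi\in L^1+\NN$ the limits hold, for q.e. $x$, outside a set of
times of finite measure.
\end{theorem}
\begin{proof}
By Lemma \ref{lem2.3}(ii), an absorbing set is either exceptional or has
exceptional complement. Hence every functional of positive mass is
effective, and $a_t\to\infty$ q.e. As in Corollary \ref{cor4.3},
$U^{\kappa_0}\kappa_0=1$ q.e., so $1\in\PP$ and the life time is
infinite. In Lemma \ref{lem4.1} we now have
\begin{equation}\label{eq5.2}
\|H\|<\|K\|\quad\Longrightarrow\quad\Psi<\infty\mbox{ q.e.},
\end{equation}
because by (\ref{eq4.2}) the absorbing set $\{\Psi<\infty\}$ carries
part of the mass of $K$. We deduce that for $\|H\|<\infty$ and
$\psi\in\NN$,
\begin{equation}\label{eq5.3}
E_xH_t/a_t(x)\to\|H\|,\qquad P_t|\psi|(x)/a_t(x)\to0\quad\mbox{q.e.}
\end{equation}
For the first limit (cf. \cite{F}), apply (\ref{eq5.2}) and
(\ref{eq4.3}) to the pair $(H,c\kappa_0)$ with $c>\|H\|$, and to the
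pair $(c\kappa_0,H)$ with $0\le c<\|H\|$. For the second, use
$P_t|\psi|\le\delta a_t+\Gamma^{\delta\kappa_0}_t|\psi|$, $\delta>0$.

(i) Since $E_x(F_v\cdot A)_t=v(x)-P_tv(x)$, (\ref{eq5.3}) gives
$\int F_v\,d\pi=0$. For $c\in I$, $v+c$ is a solution by Lemma
\ref{lem3.1}. For $c\notin I$, $K^c$ is effective, so the bounds follow
from (\ref{eq5.1}).

(ii) We have $\gamma_->0$ or $\gamma_+<0$. By symmetry, assume
$\gamma_->0$.

\smallskip\noindent
Step 1. We construct a subsolution. Choose $n>0$ with
$\int F_{-n}\,d\pi>0$, and then $0\le k\le F_{-n}^+$ with
$\int F^-_{-n}\,d\pi<\int k\,d\pi<\infty$. Let $\Psi$ correspond to
$H=F^-_{-n}\cdot A$ and $K=k\cdot A$. By (\ref{eq5.2}) and
(\ref{eq3.1}), $\Psi\in\PP$. Put
\[
\underline v=-n-\Psi,\qquad
\underline F=\beta(\Psi)k-F^-_{-n}\in L^1(\pi).
\]
Then $\underline v\in\PP$, the process
$\underline v(X)+\underline F\cdot A$ is a local martingale, and
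$\underline F\le F_{-n}\le F_{\underline v}$.

\smallskip\noindent
Step 2. We construct an increasing sequence of subsolutions. Fix a
weight $\kappa\le1$ with $\kappa\underline v\in L^1$, and let
$\kappa_j=\kappa/j$ for $j\ge1$. By \cite[Proposition 4.2 and Theorem
4.3]{KR1}, applied to $L-\kappa_j$, there is $v_j$ such that q.e.
\[
v_j=U^{\kappa_j}(\kappa_j\underline v+F_{v_j}\cdot A),\qquad
U^{\kappa_j}(|F_{v_j}|\cdot A)\le
2U^{\kappa_j}(\kappa_j|\underline v|+|F_0|\cdot A).
\]
The finiteness of potentials required there follows from Lemma
\ref{lem2.2}. The same lemma shows that $(F_{v_j})$ is bounded in
$L^1(\pi)$ and that $\kappa v_j\in L^1$. Put $w_j=v_j-\underline v$ and
$S^j_t=\int_0^t(\kappa_jw_j)(X_s)\,ds$. By Lemma \ref{lem3.1},
$v_j\in\PP$, the process $v_j(X)+F_{v_j}\cdot A-S^j$ is a martingale,
and for every weight $\kappa'$,
\begin{equation}\label{eq5.4}
w_j=U^{\kappa'}\big((\kappa'-\kappa_j)w_j
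+(F_{v_j}-\underline F)\cdot A\big)\quad\mbox{q.e.}
\end{equation}
We use the following maximum principle. Let $w=U^{\kappa'}H$, where $H$
is a difference of functionals of finite mass. If
$\fch_{\{w>0\}}\cdot H$ is nonincreasing, then $w\le0$ q.e. This follows
by stopping at the first time when $w(X)\le0$.

On $\{w_j<0\}$ we have $F_{v_j}\ge F_{\underline v}\ge\underline F$, so
(\ref{eq5.4}) with $\kappa'=\kappa_j$ gives $w_j\ge0$. With
$\kappa'=\kappa_{j+1}$ it gives
\[
w_j-w_{j+1}=U^{\kappa_{j+1}}\big((\kappa_{j+1}-\kappa_j)w_j
+(F_{v_j}-F_{v_{j+1}})\cdot A\big),
\]
so $w_j\le w_{j+1}$. Let $w_\infty=\lim w_j$ and
$v_\infty=\underline v+w_\infty$. Then $F_{v_j}\downarrow F_{v_\infty}$,
and $F_{v_\infty}\in L^1(\pi)$ by Fatou's lemma. Hence
$|F_{v_j}-\underline F|\le\Phi$ for one $\Phi\in L^1(\pi)$.

\smallskip\noindent
Step 3. We show that $v_\infty=\infty$ q.e. Taking $\kappa'=1$ and
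$j\ge2$ in (\ref{eq5.4}), we obtain
\[
R_1w_\infty\le2w_\infty+2U^1(\Phi\cdot A)\quad\mbox{q.e.}
\]
If the absorbing set $\{R_1w_\infty<\infty\}$ is exceptional, we are
done. Otherwise $R_1w_\infty<\infty$ q.e., so $w_\infty<\infty$ a.e.
Choose a weight $\kappa'$ with $\kappa'w_\infty\in L^1$. By
(\ref{eq5.4}), $w_\infty\le U^{\kappa'}(\kappa'w_\infty+\Phi\cdot A)$,
so $v_\infty\in\PP$. Dominated convergence in (\ref{eq5.4}), with the
weight $1$, gives
\[
w_\infty=U^1\big(w_\infty+(F_{v_\infty}-\underline F)\cdot A\big).
\]
By Lemma \ref{lem2.1}(i), $v_\infty(X)+F_{v_\infty}\cdot A$ is a local
martingale. Thus $v_\infty$ solves (\ref{eq1.2}), contrary to the
assumption.

\smallskip\noindent
Step 4. For large $j$ the functional $S^j$ has positive mass, so it is
effective. By Lemma \ref{lem3.3} with $\eps=0$, symmetry and Proposition
\ref{prop4.2},
\[
v_j-u(t,\cdot)\le\Gamma^{S^j}_t|\varphi-v_j|\to0\quad\mbox{q.e.}
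\]
Hence $u\to+\infty$ q.e. Next, $F(\cdot,+\infty)=F_{v_\infty}\in
L^1(\pi)$, and (\ref{eq3.2}) gives
\[
u(t,x)\ge P_t\varphi(x)+E_x(F_{v_\infty}\cdot A)_t.
\]
Lemma \ref{lem3.3} with $S=-S^j$ gives
\begin{align*}
u(t,x)&\le v_j(x)+P_t|\varphi-v_j|(x)+E_xS^j_t\\
&=P_t|\varphi-v_j|(x)+P_tv_j(x)+E_x(F_{v_j}\cdot A)_t.
\end{align*}
By (\ref{eq5.3}), all limit points of $u(t,x)/a_t(x)$ lie between
$\gamma_+$ and $\int F_{v_j}\,d\pi$, and the latter decreases to
$\gamma_+$. So $u/a_t\to\gamma_+$, and $\gamma_+\ge0$ because
$u\to+\infty$.

We have used the relation $\Gamma^K_t|\varphi|\to0$ for only countably
many $K$. The last assertion therefore follows from Proposition
\ref{prop4.4}.
\end{proof}

\begin{corollary}\label{cor5.4}
Under the assumptions of Theorem \ref{th5.3}, let $F(x,\cdot)$ be
strictly decreasing for $x$ in a set of positive measure $\pi$. Then
{\rm(\ref{eq1.6})} holds q.e., where in the middle case $v$ is the
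unique solution of {\rm(\ref{eq1.2})}.
\end{corollary}
\begin{proof}
Here $\gamma_+<\gamma_-$. If a solution $v$ exists, then $I=\{0\}$ and
$\gamma_+<\int F_v\,d\pi=0<\gamma_-$, and Theorem \ref{th5.1} applies.
Otherwise apply Theorem \ref{th5.3}(ii).
\end{proof}

\begin{remark}
Theorem \ref{th5.1} also covers an additional source $\nu$ which is not
smooth; for linear equations this was considered in \cite{Pe}. Suppose
that $q=R_1\nu$ is a difference of two $1$-excessive functions
$q_1,q_2\in L^1$. This holds for every bounded measure $\nu$ if $(B,V)$
is a symmetric Dirichlet form with a resolvent density. Define solutions
of the equations with $\nu$ by requiring that $u-q$ and $v-q$ solve
(\ref{eq1.1}) and (\ref{eq1.2}) with the data $f(x,y+q(x))+q(x)$,
$g(x,y+q(x))$ and $\varphi-q$. These data satisfy (A1) and (A2), because
$q(X)$ is c\`adl\`ag. Moreover, $P_1q_i\le eR_1q_i\in\PP$, so $q\in\NN$.
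Hence Theorem \ref{th5.1} holds without change.
\end{remark}

\section{Applications and counterexamples}\label{sec6}

\subsection{The Neumann problem without a zero order term}

Let $E$ be the closure of a bounded Lipschitz domain, $m$ the Lebesgue
measure and $L=\frac12\Delta$ with the Neumann condition. If $\mu$ is the
surface measure, $g$ describes a nonlinear boundary flux. In \cite{KR1}
this problem is treated for $L-\lambda$ with $\lambda>0$. For
$\lambda=0$ we have the following complete alternative.

\begin{proposition}
Assume {\rm(A1), (A2)}, and let $f(\cdot,0),\varphi\in L^1(m)$ and
$g(\cdot,0)\in L^1(\mu)$. If {\rm(\ref{eq1.2})} has a solution, then
$u(t,\cdot)$ converges q.e. to a solution. Otherwise, for one choice of
sign, $u\to\pm\infty$ and $u/t\to\gamma_\pm/m(E)$ q.e.
\end{proposition}
\begin{proof}
The heat kernel is bounded for each $t>0$ and converges to $1/m(E)$
uniformly and exponentially fast \cite{BH}. So the form is irreducible
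and recurrent, and $L^1\subset\NN$. If $\gamma_+=\gamma_-=0$, then
$h=U^1(F_0\cdot A)$ has mean zero, and a version of
$h+\int_0^\infty P_th\,dt$ solves (\ref{eq1.2}). Hence the second
assertion follows from Theorem \ref{th5.3}(ii) with $\kappa_0=1/m(E)$.

Let $v$ be a solution. For a weight $\kappa$, the function $U^\kappa1$
is bounded, so by symmetry of the form $U^\kappa$ is bounded on $L^1$.
As $U^\kappa H\le U^1H+U^\kappa U^1H$, we get $\PP\subset L^1$. Thus
$w(t)=u(t,\cdot)-v$ is uniformly bounded for $t\ge1$, by (\ref{eq5.1}).
By the Markov property of (\ref{eq3.2}) (see \cite[Theorem 3.2]{KR1} and
\cite[Section 4]{KR2}), $u(s+\cdot,\cdot)$ is the solution with initial
value $u(s,\cdot)$. For $c\in I$, apply (\ref{eq5.1}) with $\eps=0$ to
$v+c$:
\[
(w(t+s)-c)^\pm\le P_t(w(s)-c)^\pm.
\]
So the mean of $(w(t)-c)^\pm$ decreases to a limit $l^\pm(c)$, and
$\limsup_t(w(t)-c)^\pm\le l^\pm(c)$ q.e. For $c=0$ these two facts give
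$w(t)^\pm\to l^\pm(0)$ in $L^1$. Thus $w(t)$ tends in $L^1$ to a
constant $c$, and $c\in I$ by Theorem \ref{th5.3}(i). Then $l^\pm(c)=0$,
so $w(t)\to c$ q.e.
\end{proof}

\subsection{Recurrent fractional Laplacians}

Let $L=\Delta^{\alpha/2}$ on $\BR^d$ with $d\le\alpha\le2$, and consider
\[
\partial_tu-Lu+b(x)|u|^{p-1}u=f_0+\mu.
\]
Here $p\ge1$, $f_0\in L^1$, $\mu$ is bounded and smooth, and $b\ge0$ is
bounded and not a.e. zero. The support of $b$ may be compact. By
Corollary \ref{cor5.4} there is a unique stationary solution $v$, and
$u\to v$ q.e. for all $\varphi\in L^1+L^\infty$. Put
$\rho(t)=\int_1^ts^{-d/\alpha}\,ds$.

\begin{proposition}
If $|\varphi-v|\le M$, then $|u(t,x)-v(x)|\le c(x)\rho(t)^{-1/p}$ for
q.e. $x$ and all $t\ge2$, where $c$ is locally bounded.
\end{proposition}
\begin{proof}
Let $Q$ be a bounded set of positive measure on which $b$ is bounded
away from $0$. Put $r_t(x)=\int_0^tP_s\fch_Q(x)\,ds$ and
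$\bar r_t=\sup r_t$. The transition density satisfies
$p_s(0)=c_1s^{-d/\alpha}$ and
$0\le p_s(0)-p_s(y)\le c_2|y|^2s^{-(d+2)/\alpha}$. So $\bar r_t$ is
comparable to $\rho(t)$, and $\bar r_t-r_t(x)\le c_3(1+|x|^2)$.

Both $K^{\pm\eps}$ dominate $K=c_4\eps^p\int_0^\cdot\fch_Q(X_s)\,ds$.
Choose $\eps$ with $c_4\eps^p\bar r_t=M$. The strong Markov property
gives $E_xK_t\le E_xK_{\tau\wedge t}+MP_x(\tau\le t)$. Hence
\[
\Gamma^K_tM(x)\le M-E_xK_t=M\big(1-r_t(x)/\bar r_t\big).
\]
Now apply (\ref{eq5.1}).
\end{proof}

This order cannot be improved. Let $b=\fch_Q$, $f_0=0$, $\mu=0$ and
$\varphi=1$. Then
$1-u(t,x)=\int_0^tP_{t-s}(\fch_Qu(s,\cdot)^p)(x)\,ds$. The left-hand side
tends to $1$. If $u(s,\cdot)=o(\rho(s)^{-1/p})$ uniformly on $Q$, the
right-hand side would tend to $0$, because
$\int_2^t(1\wedge(t-s)^{-d/\alpha})\rho(s)^{-1}\,ds$ is bounded.

\subsection{Counterexamples}

\begin{example}
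Existence of a stationary solution does not imply convergence, even for
$\varphi=0$. Let $L=\frac12d^2/dx^2$ on $\BR$, $\mu=0$,
$v(x)=\sin\log(1+x^2)$ and
\[
f(x,y)=-\tfrac12v''(x)-(y-2)^++(y+2)^-.
\]
Then $f(\cdot,0)\in L^1$, and $v$ solves (\ref{eq1.2}) by It\^o's formula
and Lemma \ref{lem3.1}. Since $|v-P_tv|\le2$, the solution with
$\varphi=0$ is $u=v-P_tv$. If $Z$ is a standard normal variable, then for
every $x$,
\[
P_tv(x)={\rm Im}\,E\big(1+(x+\sqrt tZ)^2\big)^i
={\rm Im}\big(t^iE|Z|^{2i}\big)+o(1).
\]
The number $E|Z|^{2i}$ is a nonzero multiple of the value of the gamma
function at $\frac12+i$. So $u(t,x)$ has no limit for any $x$.
\end{example}

\begin{example}\label{ex6.4}
The sets $\Lambda_x$ in Theorem \ref{th5.1}(iii) cannot be omitted, even
for $\partial_tu-Lu+u=0$ with $L$ symmetric. Let $E$ consist of $\BR$,
with the Lebesgue measure, and of isolated points $(n,j)$, $n\ge1$,
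$1\le j\le N_n$. Identify $(n,0)$ with $0\in\BR$. Put
$c_{n,j}=2^{-n}\eta_n^{j-1}$ and $m(\{(n,j)\})=nc_{n,j}/N_n$. The closure
of
\[
B(w,w)=\frac12\int_\BR(w')^2\,dx
+\sum_{n,j}c_{n,j}\big(w(n,j)-w(n,j-1)\big)^2,
\]
defined on compactly supported functions which are $C^1$ on $\BR$, is a
regular symmetric Dirichlet form. The process jumps from $(n,j)$ to
$(n,j-1)$ at rate $N_n/n$ and, if $j<N_n$, to $(n,j+1)$ at rate
$\eta_nN_n/n$. Let $x_n=(n,N_n)$ and $\delta_n=e^{-2n^2}$. By the law of
large numbers, we can choose $N_n$ large and then $\eta_n>0$ small so
that the hitting time $\sigma_0$ of $0$ satisfies
$P_{x_n}(|\sigma_0-n|\le\delta_n)\ge\frac12$.

The point $0$ is not exceptional. Let $\ell$ be the functional of the
Dirac mass at $0$. The part of the process on $\BR$ is a Brownian motion
killed at rate $d\ell$, so
$E_0\ell_\delta\ge E(1-e^{-\sqrt\delta|Z|})\ge c\sqrt\delta$ for
$\delta\le1$. Let $\varphi=\sum_n2^{-n}\fch_{\{x_n\}}/m(\{x_n\})\in L^1$.
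By the Revuz formula \cite[Theorem 5.1.3]{FOT} and the strong Markov
property,
\[
\int_{n-\delta_n}^{n+2\delta_n}P_t\varphi(0)\,dt
=E_{\varphi\cdot m}(\ell_{n+2\delta_n}-\ell_{n-\delta_n})
\ge c\,2^{-n-1}\sqrt{\delta_n}.
\]
So $P_t\varphi(0)\ge c'2^{-n}e^{n^2}$ on a subset of $[n-1,n+1]$ of
positive measure. Thus $u(t,0)=e^{-t}P_t\varphi(0)$ is essentially
unbounded as $t\to\infty$, although $0$ is the only stationary solution.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD}
Arendt, W., Daners, D.: Semi-linear evolution equations via positive
semigroups. arXiv:2407.05522

\bibitem{BH}
Bass, R.F., Hsu, P.: Some potential theory for reflecting Brownian
motion in H\"older and Lipschitz domains. Ann. Probab. {\bf 19},
486--508 (1991)

\bibitem{BBC}
B\'enilan, P., Brezis, H., Crandall, M.G.: A semilinear equation in
$L^1(\BR^N)$. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2}, 523--555
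(1975)

\bibitem{BG}
Blumenthal, R.M., Getoor, R.K.: Markov Processes and Potential Theory.
Academic Press, New York (1968)

\bibitem{CO}
Chacon, R.V., Ornstein, D.S.: A general ergodic theorem. Illinois J.
Math. {\bf 4}, 153--160 (1960)

\bibitem{F}
Fitzsimmons, P.J.: The quasi-sure ratio ergodic theorem. Ann. Inst. H.
Poincar\'e Probab. Statist. {\bf 34}, 385--405 (1998)

\bibitem{FOT}
Fukushima, M., Oshima, Y., Takeda, M.: Dirichlet Forms and Symmetric
Markov Processes. Second edition. De Gruyter, Berlin (2011)

\bibitem{GM}
Gordon, P.V., Muratov, C.B.: Eventual self-similarity of solutions for
the diffusion equation with nonlinear absorption and a point source.
arXiv:1406.7213

\bibitem{HM}
Hu, Y., Madec, P.-Y.: A probabilistic approach to large time behaviour
of viscosity solutions of parabolic equations with Neumann boundary
conditions. arXiv:1503.07703

\bibitem{KR1}
Klimsiak, T., Rozkosz, A.: Large time behaviour of solutions to
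parabolic equations with Dirichlet operators and nonlinear dependence on
measure data. arXiv:1604.04512

\bibitem{KR2}
Klimsiak, T., Rozkosz, A.: Long-time asymptotic behaviour of the value
function in nonlinear stopping problems. arXiv:2004.08197

\bibitem{Kr}
Krengel, U.: Ergodic Theorems. De Gruyter, Berlin (1985)

\bibitem{LL}
Landesman, E.M., Lazer, A.C.: Nonlinear perturbations of linear elliptic
boundary value problems at resonance. J. Math. Mech. {\bf 19}, 609--623
(1970)

\bibitem{MR}
Ma, Z.-M., R\"ockner, M.: Introduction to the Theory of (Non-Symmetric)
Dirichlet Forms. Springer, Berlin (1992)

\bibitem{O}
Oshima, Y.: Semi-Dirichlet Forms and Markov Processes. De Gruyter,
Berlin (2013)

\bibitem{Ou}
Ouhabaz, E.M.: Analysis of Heat Equations on Domains. Princeton
University Press, Princeton (2005)

\bibitem{Pe}
Petitta, F.: Asymptotic behavior of solutions for linear parabolic
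equations with general measure data. C. R. Math. Acad. Sci. Paris
{\bf 344} (2007); arXiv:1409.5564

\bibitem{Re}
Revuz, D.: Mesures associ\'ees aux fonctionnelles additives de Markov I.
Trans. Amer. Math. Soc. {\bf 148}, 501--531 (1970)

\bibitem{Ro}
Rost, H.: The stopping distributions of a Markov process. Invent. Math.
{\bf 14}, 1--16 (1971)

\end{thebibliography}
\end{document}
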